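\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Fp}{\textup{(F$_p$)}}
\newcommand{\Hp}{\textup{(H$_p$)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\lift}{lift}

\title{Graph coverings and the identities of trace in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

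\begin{document}

\begin{abstract}
In 2008, Hasegawa, Hofmann and Plotkin proved that matrices over a field of characteristic zero satisfy no identities in composition, tensor product and partial trace beyond the axioms of traced symmetric monoidal categories. This paper settles the case of all other fields. Over an infinite field of characteristic $p$, every identity follows from $\tr(f^p)=(\tr f)^p$. Over $\F_q$, the only further axiom is $s^q=s$ for scalars. More generally, the identities of matrices over a non-zero commutative ring have a finite basis if and only if its characteristic is zero or prime. The completeness theorems of Selinger, for dagger compact closed categories, and Kissinger, for hypergraph categories, are also extended to positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Matrices over a commutative ring $R$ may be composed, tensored and partially traced. These operations make them into a traced symmetric monoidal category $\Mat(R)$ \cite{JSV96}, which is moreover compact closed \cite{KL80}. A formal expression in these operations is described by a graph, called a string diagram or tensor network, and two expressions are equal by virtue of the axioms precisely when their graphs are isomorphic.

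It is natural to ask which further identities hold in $\Mat(R)$. Hasegawa, Hofmann and Plotkin \cite{HHP08} proved that there are none when $R$ is a field of characteristic zero. Selinger \cite{Sel12} simplified their argument and extended it to dagger compact closed categories, and Kissinger \cite{Kis15} did the same for hypergraph categories.

The hypothesis on the characteristic cannot be dropped. Selinger's proof recognises a diagram by a coefficient that counts its automorphisms, and this number may vanish in $R$. In fact, in characteristic $p$, every square matrix satisfies the classical \emph{Fermat identity}
\begin{equation}\tag{F$_p$}
\tr(f^p)=(\tr f)^p ,
\end{equation}
whose two sides have different graphs. So these theorems leave open what the identities are in positive characteristic, and whether finitely many of them imply all the others. This paper answers the first question for all fields, and the second for all commutative rings.

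\begin{thm}[Completeness, Theorem \ref{thm: complete}]\label{intro: complete}
Let $k$ be a field of characteristic $p>0$. If $k$ is infinite, then an identity holds in $\Mat(k)$ if and only if it follows from \Fp. If $k=\F_q$, then an identity holds in $\Mat(k)$ if and only if it follows from \Fp\ and the identity $s^q=s$ for scalars $s$.
\end{thm}

\begin{thm}[Finite bases, Theorem \ref{thm: basis}]\label{intro: basis}
Let $R$ be a non-zero commutative ring. The identities of $\Mat(R)$ follow from finitely many of them if and only if the characteristic of $R$ is zero or prime. In that case, at most two identities are needed.
\end{thm}

Here `follows' refers to equational reasoning from the axioms of traced symmetric monoidal categories. Both theorems remain true if these are replaced by the axioms of compact closed categories. In particular, there is no finite basis over $\Z/4$ or $\Z/6$, although $\Z/6\cong\F_2\times\F_3$.

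\begin{thm}[Theorems \ref{thm: dagger} \& \ref{thm: hyper}]\label{intro: variants}
Let $k$ be a field of positive characteristic. The identities of $\Mat(k)$ as a hypergraph category have an explicit basis with at most two elements. If $k$ is equipped with a non-trivial involution, then the same is true of its identities as a dagger compact closed category.
\end{thm}

The approach is to divide a diagram into three parts: the part attached to the boundary, the closed components that contain boxes, and the loops that arise as traces of identity maps. The first part is rigid, and the values of the loops can be adjusted independently of everything else. What remains is a question about finite coverings of graphs. The instances of \Fp\ account for all cyclic coverings of degree $p$, and these turn out to be the only source of identities modulo $p$. Modulo a composite number, there are identities that involve coverings of arbitrarily large degree in an essential way, whereas any one axiom involves only coverings of bounded degree.

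Several ingredients are known. The interpretation built from a diagram (Lemma \ref{lem: model}) comes from \cite{HHP08,Sel12}, and the triangularity of homomorphism counts goes back to Lov\'asz \cite{Lov67}. The formula (\ref{eq: ghost}) that results has the form of the ghost components of Dress and Siebeneicher \cite{DS88}. Faben and Jerrum \cite{FJ15} used automorphisms of order $p$ to simplify the target graph when counting homomorphisms modulo $p$. Peyerimhoff, Roth, Schmitt, Stix and Vdovina \cite[Section~6.1]{PRSSV21} replace the source graph by its `$p$-reduced quotient'. This is the closest precedent for the normal forms used here, especially those of Section \ref{ssec: hyper}. As far as I know, the resulting axiomatisations are new, as is Theorem \ref{intro: basis}.

As in \cite{HHP08,Sel12,Kis15}, an identity is required to hold for matrices of all sizes. The corresponding questions in bounded dimension are not addressed.

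\subsection*{Overview and key points}
Diagrams and identities are defined in Section \ref{sec: definitions}, and Section \ref{sec: networks} collects what is needed about their coverings. Theorem \ref{intro: complete} is proved in Section \ref{sec: prime}. The key point there is that connected networks with no automorphism of order $p$ can be made to take arbitrary prescribed values.

Section \ref{sec: composite} contains the proof of Theorem \ref{intro: basis}. It rests on Proposition \ref{prop: lifts}, which constrains the effect of applying any valid identity of bounded size, and so avoids the need to list these identities. The two variants in Theorem \ref{intro: variants} are the subject of Section \ref{sec: variants}.

\section{Definitions and examples}\label{sec: definitions}

This section fixes a combinatorial description of identities and their consequences. Rings are commutative, unital and non-zero, $p$ is a prime, and $t^0=1$ for every ring element $t$.

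\subsection{Networks and diagrams}

A \emph{signature} consists of a set of \emph{sorts} and a set of \emph{labels}. Each label has a finite list of input sorts and a finite list of output sorts. A \emph{box} with a given label has one \emph{port} for each entry of these lists.

\begin{defn}
A \emph{network} $G$ is a finite set of labelled boxes, together with a sort-preserving bijection from the set of all their output ports to the set of all their input ports. The matched pairs of ports are the \emph{wires} of $G$. The number of boxes is denoted by $|G|$.

A \emph{closed diagram} $D$ is a network $D^\circ$ together with a finite multiset of \emph{loops} $\bigcirc_A$, where $A$ ranges over the sorts.
\end{defn}

Connected networks are non-empty by convention. Disjoint union is written as a product.

A \emph{diagram} of type $(A_1,\dots,A_m)\to(B_1,\dots,B_n)$ is a closed diagram with one additional \emph{boundary box}. This has a reserved label $\partial$, inputs $B_1,\dots,B_n$ and outputs $A_1,\dots,A_m$. The connected component that contains it is the \emph{open part} of the diagram. When $m=n=0$, the boundary box is isolated and is usually omitted.

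I use the standard coherence theorem \cite{KL80,JSV96,HHP08,Sel11}: morphisms in the free traced symmetric monoidal category on a signature are isomorphism classes of diagrams. The same is true of the free compact closed category, once each input of dual sort has been bent into an output, and conversely.

\begin{defn}
An \emph{interpretation} $M$ over a ring $R$ assigns a finite set $I_A$ to each sort $A$, and to each label $x$ an array $M(x)$ of elements of $R$, with one index in $I_A$ for each port of sort $A$.

A \emph{colouring} of a network $G$ assigns an element of $I_A$ to each wire of sort $A$. Its \emph{weight} is the product, over the boxes of $G$, of the corresponding array entries. The \emph{value} $Z_M(G)$ is the sum of the weights of all colourings. It extends multiplicatively to closed diagrams, with $Z_M(\bigcirc_A)=|I_A|$.
\end{defn}

\begin{rmk}\label{rmk: padding}
An interpretation may be \emph{padded} by adjoining new elements to the sets $I_A$, and declaring every entry that involves one of them to be zero. Since each wire of a network meets a box, this changes the value of no network. So, in characteristic $c>0$, the loops can be given any values in $\Z/c$, independently of the values of networks.
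\end{rmk}

\subsection{Identities and substitution}

An \emph{identity} $D=D'$ is a pair of diagrams of the same type. It \emph{holds over $R$} if the two diagrams define the same morphism of $\Mat(R)$ under every interpretation. Equivalently, $Z_M(D)=Z_M(D')$ for all $M$, where $\partial$ is interpreted like any other label: taking $M(\partial)$ to be a matrix unit picks out one entry of the morphism. The \emph{size} of the identity is the larger of the numbers of boxes in $D$ and $D'$, boundary box included.

A \emph{substitution} $\theta$ assigns a finite list of sorts to each sort, and a diagram $\theta(x)$ of the corresponding type to each label $x$. To form $\theta D$, replace each wire or loop of $D$ by parallel strands as prescribed by its sort, and each box labelled $x$ by a copy of $\theta(x)$ with its boundary box removed. Then join up the loose ends. A closed strand that meets no box becomes a loop. In the compact closed setting, the lists may also contain dual sorts, whose strands run backwards.

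Placing a diagram in a context is the same as substituting for its boundary box. So a single application of an identity $D=D'$, in either direction, is a \emph{step} $\theta D\leftrightarrow\theta D'$, where $\theta(\partial)$ is the context. An identity \emph{follows} from a set of identities if its two sides are connected by finitely many steps that use members of the set. A \emph{basis} for $\Mat(R)$ is a set of identities that hold over $R$, and from which all the others follow.

The derivations in Section \ref{sec: prime} use no dual sorts, while the obstructions in Section \ref{sec: composite} allow them. Therefore the traced and compact closed cases are proved together.

\begin{ex}\label{ex: wheels}
Let $f$ be a label with one input and one output, of the same sort $A$. The connected networks with all boxes labelled $f$ are the \emph{wheels} $W_m=\tr(f^m)$, for $m\geq1$. The identity \Fp\ is $W_p=W_1^p$. Substituting an identity wire for $f$ gives $\bigcirc_A=\bigcirc_A^{\,p}$.
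\end{ex}

\section{Networks and their morphisms}\label{sec: networks}

The goal of this section is to relate the values of networks to their coverings.

\subsection{Coverings}

A \emph{morphism} of networks $G\to H$ is a label-preserving map on boxes such that the induced map on ports takes wires to wires. It is bijective on the ports at each box. So it is an \'etale morphism of graphs without boundary, and hence a covering (see \cite[Section~4.3]{Ray21}). Concretely, walks lift uniquely, and this gives the following lemma.

\begin{lem}\label{lem: covering}
Two morphisms from a connected network that agree on one box are equal. The fibres of a morphism $G\to H$ have constant cardinality over each component of $H$.
\end{lem}

In particular, a morphism $G\to H$ of connected networks is surjective, of degree $|G|/|H|$, and is an isomorphism if $|G|=|H|$. If $G$ is connected, then $\Aut(G)$ acts freely on its boxes.

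Suppose that a group $S$ acts on a network $G$, freely on boxes. Then it acts freely on wires, and there is a quotient network $G/S$. The $S$-invariant colourings of $G$ are the pullbacks of the colourings of $G/S$, and pulling back raises weights to the power $|S|$.

\begin{ex}\label{ex: sound}
Let $S=\Z/p$, and let $R$ have characteristic $p$. The colourings that are not invariant fall into orbits of $p$ colourings of equal weight. Since $t\mapsto t^p$ is additive, $Z_M(G)=Z_M(G/S)^p$. The case $G=W_p$ shows that \Fp\ holds over $R$.
\end{ex}

Conversely, this one case implies all the others.

\begin{lem}\label{lem: cyclic}
Let $S=\Z/p$ act on a network $G$, freely on boxes. Then the identity $G=(G/S)^p$ is a substitution instance of \Fp.
\end{lem}

\begin{proof}
Choose one box in each orbit, so that the boxes of $G$ are pairs $(v,i)$, with $v$ a box of $G/S$ and $i\in\Z/p$. For each wire $w$ of $G/S$, from $v$ to $v'$ say, there is an $n_w\in\{1,\dots,p\}$ such that the wires above $w$ run from $(v,i)$ to $(v',i+n_w)$.

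Cut each $w$ at $n_w$ points, and let $X$ be the list of sorts of all the cut points. At each cut, regard the arriving end as an output and the departing end as an input. This produces a diagram $g\colon X\to X$ with $\tr g=G/S$.

The diagram $\tr(g^p)$ consists of copies of $g$ indexed by $\Z/p$, with the outputs of copy $i$ joined to the inputs of copy $i+1$. The strand that leaves $v$ along $w$ in copy $i$ crosses $n_w$ cuts, and so reaches $v'$ in copy $i+n_w$. Every segment lies on such a strand, so there are no loops. Hence $\tr(g^p)=G$.
\end{proof}

\subsection{Networks as interpretations}

\begin{lem}[{cf.~\cite{HHP08,Sel12}}]\label{lem: model}
Let $H$ be a network, and let $t_v\in R$ for each box $v$ of $H$. There is an interpretation $M$ such that, for all networks $G$,
\[ Z_M(G)=\sum_{\phi\colon G\to H}\ \prod_{u\in G}t_{\phi(u)} .\]
\end{lem}

\begin{proof}
Let $I_A$ be the set of wires of $H$ of sort $A$. Let $T_v$ be the array whose entry at the wires attached to $v$ is $t_v$, and whose other entries are zero. Let $M(x)$ be the sum of the $T_v$ over the boxes $v$ labelled $x$.

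On expanding $Z_M(G)$, we obtain one term for each colouring of $G$ and each label-preserving map $\phi$ on boxes. The term vanishes unless the colour of every wire is the one prescribed by $\phi$ at both of its ends. Such a colouring exists precisely when $\phi$ is a morphism, and is then unique.
\end{proof}

The next lemma is the minimal quotient construction familiar from the theory of anonymous networks \cite{Ang80}.

\begin{lem}\label{lem: collapse}
For any networks $G$ and $G'$, there is a network $H$ that admits exactly one morphism from $G$ and exactly one morphism from $G'$.
\end{lem}

\begin{proof}
The \emph{itinerary} of a walk records the labels of the boxes visited, and the positions of the ports through which the walk leaves and enters them. Walks may traverse wires in either direction, and may have length zero. Call two boxes of $G\amalg G'$ equivalent if the walks starting from them have the same set of itineraries.

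Equivalent boxes have the same label. Corresponding ports of equivalent boxes are joined to corresponding ports of equivalent boxes. So the equivalence classes form a network $H$, and the quotient map is a morphism. Any morphism takes a box to a box with the same set of itineraries. It follows that distinct boxes of $H$ have distinct sets of itineraries, and that morphisms into $H$ are unique.
\end{proof}

\section{A completeness theorem in prime characteristic}\label{sec: prime}

Throughout this section, except in Corollary \ref{cor: zero}, $R$ is a ring of characteristic $p$.

\begin{defn}
A connected network is \emph{reduced} if it has no automorphism of order $p$.
\end{defn}

By Cauchy's theorem, $G$ is reduced if and only if $|\Aut(G)|$ is invertible in $R$. The open part of a diagram is always reduced, since its automorphisms fix the boundary box.

\begin{prop}\label{prop: interpolation}
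Let $G_1,\dots,G_m$ be pairwise non-isomorphic reduced networks, let $r_1,\dots,r_m\in R$, and let $d_A\in\F_p$ for each sort $A$. There is an interpretation $M$ with $Z_M(G_i)=r_i$ and $Z_M(\bigcirc_A)=d_A$ for all $i$ and $A$.
\end{prop}

\begin{proof}
Order the networks so that $|G_1|\leq\dots\leq|G_m|$. Apply Lemma \ref{lem: model} to their disjoint union, with an element $t_j\in R$ at one box of $G_j$, and $1$ at all other boxes. By Lemma \ref{lem: covering}, there is no morphism $G_i\to G_j$ for $j>i$, and
\begin{equation}\label{eq: ghost}
Z_M(G_i)=|\Aut(G_i)|\,t_i+\sum_{j<i}|\Hom(G_i,G_j)|\;t_j^{\,|G_i|/|G_j|},
\end{equation}
where terms with $\Hom(G_i,G_j)=\emptyset$ are omitted. So the equations $Z_M(G_i)=r_i$ can be solved successively for $t_1,\dots,t_m$. The loops are then adjusted by Remark \ref{rmk: padding}.
\end{proof}

Lemma \ref{lem: cyclic} replaces a component that is not reduced by $p$ smaller ones. Together with Example \ref{ex: wheels}, this shows that \Fp\ suffices to bring any two diagrams of the same type into the form
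\begin{equation}\label{eq: normal}
D=O\cdot\prod_{i}G_i^{\,a_i}\cdot\prod_A\bigcirc_A^{\,b_A},
\qquad
D'=O'\cdot\prod_{i}G_i^{\,a'_i}\cdot\prod_A\bigcirc_A^{\,b'_A}.
\end{equation}
Here $O$ and $O'$ are the open parts, the $G_i$ are pairwise non-isomorphic reduced networks without boundary box, and $0\leq b_A,b'_A<p$.

\begin{lem}\label{lem: criterion}
For diagrams as in (\ref{eq: normal}), the identity $D=D'$ holds over $R$ if and only if
\begin{enumerate}[(i)]
\item $O\cong O'$;
\item $b_A=b'_A$ for all $A$;
\item $t^{a_i}=t^{a'_i}$ for all $i$ and all $t\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions are clearly sufficient. For the converse, use Proposition \ref{prop: interpolation} three times.

If $O\not\cong O'$, give $O'$ the value $0$ and all other factors the value $1$. Then $D$ and $D'$ have different values, which proves (i). Next, give $\bigcirc_A$ an arbitrary value $d\in\F_p$, and all other factors the value $1$. Then $d^{b_A}=d^{b'_A}$ for all $d$, and (ii) follows since the exponents are less than $p$. Condition (iii) is obtained in the same way, by varying the value of $G_i$.
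\end{proof}

The functions $t\mapsto t^n$ on $R$ form a cyclic monoid under pointwise multiplication. Either they are all distinct, or this monoid is presented by a single relation $t^\alpha=t^\beta$ with $\alpha<\beta$. In the second case, the \emph{scalar identity} of $R$ is $s^\alpha=s^\beta$, where $s$ is a label without ports. An infinite field has no scalar identity, and that of $\F_q$ is $s=s^q$.

\begin{thm}\label{thm: complete}
Let $R$ be a ring of characteristic $p$. Then \Fp, together with the scalar identity of $R$ if there is one, is a basis for $\Mat(R)$.
\end{thm}

\begin{proof}
These identities hold over $R$, by Example \ref{ex: sound} and by definition. Given any identity that holds over $R$, use \Fp\ to bring it into the form (\ref{eq: normal}). By Lemma \ref{lem: criterion}, the two sides then differ at most in the exponents $a_i$ and $a'_i$. If there is no scalar identity, these are equal. Otherwise, $G_i^{a_i}=G_i^{a'_i}$ follows by substituting $G_i$ for $s$.
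\end{proof}

\begin{cor}
For each fixed ring $R$ of characteristic $p$, whether an identity holds over $R$ can be decided in time polynomial in the number of boxes, wires and loops.
\end{cor}

\begin{proof}
By Lemma \ref{lem: covering}, the morphisms between two connected networks can be listed by trying every image of one box. So the form (\ref{eq: normal}) can be computed, and Lemma \ref{lem: criterion} applied, in polynomial time.
\end{proof}

The theorem of Hasegawa, Hofmann and Plotkin is recovered by taking $p$ large.

\begin{cor}[{cf.~\cite{HHP08}}]\label{cor: zero}
If $R$ has characteristic zero, then $D=D'$ holds over $R$ only if $D\cong D'$.
\end{cor}

\begin{proof}
The identity holds over the subring $\Z$, and hence over every $\F_p$. Let $p$ exceed the total number of boxes and loops. Then $D$ and $D'$ already have the form (\ref{eq: normal}), with all exponents less than $p$, and Lemma \ref{lem: criterion} applies.
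\end{proof}

\section{Composite characteristic}\label{sec: composite}

The aim of this section is to prove that $\Mat(R)$ has no finite basis when the characteristic $c$ of $R$ is composite. An identity that holds over $R$ holds over the subring $\Z/c$, and hence over $\Z/c'$ for every divisor $c'>1$ of $c$. This is the only property of a proposed basis that will be used, apart from a bound on the sizes of its members.

\subsection{Counting lifts}

Given morphisms of networks $K\to K_0\leftarrow Y$, let $\lift(K,Y)$ be the number of morphisms $K\to Y$ over $K_0$.

\begin{prop}\label{prop: lifts}
Let $E\leftrightarrow E'$ be a step between closed diagrams, using an identity of size at most $N$ that holds over $\Z/c$. Then there are morphisms of networks $E^\circ\to L\leftarrow E'^\circ$, whose fibres have at most $N$ elements, with the following property. For every component $K_0$ of $L$ and every morphism $Y\to K_0$,
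\begin{equation}\label{eq: lifts}
\prod_{K}\lift(K,Y)\equiv\prod_{K'}\lift(K',Y)\pmod c,
\end{equation}
where $K$ and $K'$ range over the components of $E^\circ$ and $E'^\circ$, respectively, that lie over $K_0$.
\end{prop}

\begin{proof}
Let $E=\theta D$ and $E'=\theta D'$, where $\partial$ is treated as an ordinary label. By Lemma \ref{lem: collapse}, there is a network $H$ with unique morphisms $D^\circ\to H\leftarrow D'^\circ$. Their fibres have at most $N$ elements.

Substitution is performed box by box and wire by wire. So there are induced coverings of the underlying topological graphs
\[ \theta(D^\circ)\longrightarrow\theta H\longleftarrow\theta(D'^\circ),\]
with the same bound on fibres. Under these coverings, loops lie over loops, and components with boxes lie over components with boxes. The loops of $D$ and $D'$ contribute only loops to $E$ and $E'$. Hence, with $L=(\theta H)^\circ$, we obtain morphisms $E^\circ\to L\leftarrow E'^\circ$.

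Extend $Y\to K_0$ to a covering $\widetilde Y\to\theta H$ that has one sheet over every other component, loops included. The left side of (\ref{eq: lifts}) is then the number of lifts of $\theta(D^\circ)\to\theta H$ to $\widetilde Y$, and likewise for the right side. It remains to express these two numbers as values of $D$ and $D'$ under a single interpretation.

For each wire $w$ of $H$, mark the midpoints of the strands that replace it. Let $J_w$ be the set of ways to choose a point of $\widetilde Y$ above each of these midpoints. The marked points cut $\theta H$ into pieces, one for each box $v$ of $H$. Let $T_v$ be the array, with an index in $J_w$ for each port of $v$ on the wire $w$, that counts the lifts to $\widetilde Y$ of the piece at $v$ with prescribed endpoints. Put
\[ I_A=\coprod_{w\text{ of sort }A}J_w,\qquad M(x)=\sum_{v\text{ labelled }x}T_v, \]
where each $T_v$ is extended by zero.

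As in Lemma \ref{lem: model}, $Z_M(D^\circ)$ expands as a sum over the morphisms $D^\circ\to H$. There is just one of these. Its term counts the families of lifts of the pieces of $\theta(D^\circ)$ that agree at their common endpoints, and these are the lifts of $\theta(D^\circ)$. The same is true for $D'$. Finally, pad $M$ so that $|I_A|\equiv1\pmod c$ for all $A$. Then (\ref{eq: lifts}) is the congruence $Z_M(D)\equiv Z_M(D')$.
\end{proof}

\begin{rmk}\label{rmk: empty}
Taking $Y$ to be empty shows that some component of $E^\circ$ lies over $K_0$ if and only if some component of $E'^\circ$ does.
\end{rmk}

\subsection{Two distinct primes}

When $c$ is not a prime power, wheels provide the required identities.

\begin{prop}\label{prop: two primes}
If the characteristic $c>0$ of $R$ has at least two distinct prime factors, then $\Mat(R)$ has no finite basis.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_r$ be the prime factors of $c$. Given $N$, choose $n\geq1$ with $p_i^n>N$ for all $i$. For $S\subset\{1,\dots,r\}$, put
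\[ m_S=\prod_{i\in S}p_i^n,\qquad X_S=(W_{m_S})^{m/m_S},\qquad\text{where } m=(p_1\cdots p_r)^n. \]
Consider the identity
\begin{equation}\label{eq: wheel identity}
\prod_{|S|\text{ even}}X_S^{\,c}=\prod_{|S|\text{ odd}}X_S^{\,c}.
\end{equation}

Evaluate at a matrix of indeterminates over $\Z$. For $i\notin S$, repeated use of \textup{(F$_{p_i}$)} shows that the values of $X_S$ and $X_{S\cup\{i\}}$ are congruent modulo $p_i$. Their $c$-th powers are therefore congruent modulo the largest power of $p_i$ that divides $c$. The pairing of $S$ with $S\cup\{i\}$ matches the factors on the two sides of (\ref{eq: wheel identity}). Since this applies to each $i$, the identity holds modulo $c$, and hence over $R$.

Call a closed diagram $E$ \emph{even} if every component of $E^\circ$ is a wheel $W_{m_S}$ with $|S|$ even. The left side of (\ref{eq: wheel identity}) is even, and the right side is not. So it suffices to show that, if $E$ is even and $E\leftrightarrow E'$ is a step as in Proposition \ref{prop: lifts}, then $E'$ is even.

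Let $K'$ be a component of $E'^\circ$, lying over $K_0$. By Remark \ref{rmk: empty}, $K_0$ is covered by a wheel of $E$. So $K_0=W_h$ and $K'=W_{hb}$ for some $h$ and $b$. Suppose that wheels $W_{m_S}$ and $W_{m_T}$ of $E$ both lie over $K_0$, and that $i\in S\setminus T$. Then $p_i\nmid h$, so the degree $m_S/h$ is at least $p_i^n>N$, which is impossible. Hence all the wheels of $E$ over $K_0$ have the same length $ha$. It remains to prove that $a=b$.

If $a\neq b$, then $a/b$ is not an integral power of both $p_1$ and $p_2$. So, for some $p\in\{p_1,p_2\}$, the prime-to-$p$ parts of $a$ and $b$ differ. Let $d$ be the larger of them. Then $p\nmid d$, and $d$ divides exactly one of $a$ and $b$. Let $Y\to W_h$ be the disjoint union of $W_{hd}$ and $j$ copies of $W_h$. For all $e\geq1$,
\[ \lift(W_{he},Y)=\begin{cases} j+d & \text{if } d\mid e,\\ j&\text{otherwise.}\end{cases}\]
Choose $j\geq0$ so that $p$ divides $\lift(W_{hb},Y)$. Then $\lift(W_{ha},Y)\equiv\pm d\pmod p$. So $p$ divides the right side of (\ref{eq: lifts}) but not the left, a contradiction.
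\end{proof}

\subsection{Powers of a prime}

Now let $c=p^k$ with $k\geq2$. In this case, the identities will have a single connected network on each side. They come from the following observation.

\begin{lem}\label{lem: quotients}
Let an abelian group $P$ of order $p^k$ act on networks $G$ and $G'$, freely on boxes. If $G/S\cong G'/S$ for every non-zero subgroup $S$ of $P$, then $G=G'$ holds over every ring of characteristic $p^k$.
\end{lem}

\begin{proof}
Fix an interpretation. The total weight of the $S$-invariant colourings of $G$ is the sum of the $|S|$-th powers of the weights of the colourings of $G/S$. So, for $S\neq0$, it is the same for $G$ and $G'$. By downward induction on $S$, so is the total weight of the colourings whose stabiliser is exactly $S\neq 0$. The remaining colourings fall into orbits of $p^k$ colourings of equal weight, and contribute nothing.
\end{proof}

The following construction uses a parity twist in the manner of Cai, F\"urer and Immerman \cite{CFI92}. Let $P=(\Z/p)^k$, and let $J$ be the set of its subgroups of order $p$. Choose a generator $a_j$ of each $j\in J$. Let $\ell$ be any prime, and put
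\[ C=\Big\{t\in(\Z/\ell)^J \ \Big|\ \sum_{j\in J}t_j=0\Big\}. \]
We use one sort, and one label whose inputs and outputs are each indexed by $C\amalg J$.

\begin{defn}
For $s\in(\Z/\ell)^J$, the network $G_s$ has set of boxes $C\times P$ and the following wires.
\begin{itemize}
\item For $g\in C$, output $g$ of $(t,a)$ is joined to input $g$ of $(t+g,a)$.
\item For $j\in J$, output $j$ of $(t,a)$ is joined to input $j$ of $(t,a+a_j)$ if $t_j=s_j$, and to input $j$ of $(t,a)$ otherwise.
\end{itemize}
\end{defn}

Since $|J|\geq2$, each coordinate takes every value on $C$. Since the $a_j$ generate $P$, it follows that $G_s$ is connected. The group $P$ acts freely on $G_s$ by translation, and the quotient $B=G_s/P$ does not depend on $s$.

Fix $s$ with $\sum_js_j=1$.

\begin{lem}\label{lem: twins}
The identity $G_0=G_s$ holds over every ring of characteristic $p^k$, but there is no morphism $G_s\to G_0$.
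\end{lem}

\begin{proof}
Let $S$ be a non-zero subgroup of $P$, and choose $j$ with $a_j\in S$. There is a $g\in C$ with $g_i=s_i$ for all $i\neq j$. In both $G_0/S$ and $G_s/S$, each wire indexed by $j$ returns to its own box. So $(t,a)\mapsto(t+g,a)$ induces an isomorphism $G_0/S\to G_s/S$, and Lemma \ref{lem: quotients} applies.

A morphism $G_s\to G_0$ would be an isomorphism. At the box $(0,0)$ of $G_0$, no wire indexed by $J$ returns to its own box. There is no such box in $G_s$, because $s\notin C$.
\end{proof}

\begin{prop}\label{prop: prime power}
If $R$ has characteristic $p^k$ with $k\geq2$, then $\Mat(R)$ has no finite basis.
\end{prop}

\begin{proof}
Given $N$, carry out the construction above with $\ell>N$. Call a closed diagram $E$ \emph{untwisted} if $E^\circ$ is connected and admits a morphism to $G_0$. Then $G_0$ is untwisted and, by Lemma \ref{lem: twins}, $G_s$ is not. So it suffices to show that, if $E$ is untwisted and $E\leftrightarrow E'$ is a step as in Proposition \ref{prop: lifts} with $c=p^2$, then $E'$ is untwisted.

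Let $K=E^\circ$ lie over the component $K_0$ of $L$. By Remark \ref{rmk: empty}, every component of $E'^\circ$ lies over $K_0$. Let there be $r$ of them. If $Y$ consists of $p$ copies of $K_0$, then (\ref{eq: lifts}) reads $p\equiv p^r\pmod{p^2}$. Hence $r=1$, and $K'=E'^\circ$ is connected.

Next, we show that the composite $K\to G_0\to B$ factors through $K_0$. In $B$, every wire joins an output to an input with the same index. The same is therefore true in $K$ and in its quotient $K_0$. So the boxes of each of these networks form a transitive set for the free group $F$ on $C\amalg J$, and morphisms between them are the equivariant maps. On $B$, the group $F$ acts by translations, through a homomorphism $\chi\colon F\to C$.

Let $u$ be a box of $K$, with image $u_0$ in $K_0$. Then $\Stab(u)$ is contained in $\ker\chi$, and has index at most $N$ in $\Stab(u_0)$. So $\chi(\Stab(u_0))$ is an $\ell$-group of order at most $N<\ell$, and is trivial. This gives the required morphism $K_0\to B$.

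For $1\leq i\leq k$, let $P_i\subset P$ be the kernel of the $i$-th coordinate, and put
\[ Y_i=K_0\times_B(G_0/P_i). \]
This is a principal $\Z/p$-covering of $K_0$, so a connected network over $K_0$ has either $0$ or $p$ lifts to it. The morphism $K\to G_0$ shows that $\lift(K,Y_i)=p$. Since $p\not\equiv0\pmod{p^2}$, it follows from (\ref{eq: lifts}) that $\lift(K',Y_i)=p$. Therefore $K'\to K_0\to B$ lifts to every $G_0/P_i$. The fibre product of these networks over $B$ is $G_0$, so $K'$ admits a morphism to $G_0$.
\end{proof}

\subsection{The finite basis theorem}

\begin{thm}\label{thm: basis}
The category $\Mat(R)$ has a finite basis if and only if the characteristic of $R$ is zero or prime. In that case, it has a basis with at most two elements.
\end{thm}

\begin{proof}
In characteristic zero the empty set is a basis, by Corollary \ref{cor: zero}. Prime characteristic is covered by Theorem \ref{thm: complete}, and composite characteristic by Propositions \ref{prop: two primes} and \ref{prop: prime power}.
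\end{proof}

\begin{rmk}\label{rmk: rel}
The same method shows that the category of finite sets and relations, with cartesian product as tensor, has no finite basis. This is the category of matrices over the Boolean semiring. The proof of Proposition \ref{prop: lifts} applies, with padding used to make each $I_A$ non-empty, and shows that the two sides of (\ref{eq: lifts}) are both zero or both non-zero. So Remark \ref{rmk: empty} remains true. Hence steps that use valid identities of size at most $N$ preserve the property that all components, other than loops, are wheels whose lengths have no prime factor greater than $N$. But $W_1=W_1\cdot W_\ell$ holds for relations, for every prime $\ell$.

This use of large primes is modelled on the classical proof that the identities of regular expressions have no finite basis \cite{Red64,Con71}. By contrast, Bartha \cite{Bar17} has shown that two additional axioms suffice for relations when the tensor is disjoint union.
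\end{rmk}

\section{Daggers and hypergraphs}\label{sec: variants}

This final section gives the analogues in positive characteristic of the theorems of \cite{Sel12} and \cite{Kis15}. From now on, $k$ denotes a field of characteristic $p$.

\subsection{Dagger compact closed categories}

Let $t\mapsto\bar t$ be an automorphism of $k$ of order two, with fixed field $k_0$. The conjugate transpose, denoted by $(-)^*$, makes $\Mat(k)$ into a dagger compact closed category.

As in \cite{Sel12}, the labels now carry an involution $x\mapsto x^\dagger$ without fixed points, which exchanges inputs and outputs. Morphisms of the free dagger compact closed category are isomorphism classes of diagrams on these labels \cite[Section~2]{Sel12}. The network $G^\dagger$ is obtained from $G$ by applying the involution to all labels and reversing all wires. A \emph{dagger interpretation} is one that satisfies $M(x^\dagger)=M(x)^*$. In this case, $Z_M(G^\dagger)=\overline{Z_M(G)}$.

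\begin{lem}\label{lem: dagger interpolation}
Let $\mathcal G$ be a finite set of isomorphism classes of reduced networks, closed under $\dagger$, and let $r\colon\mathcal G\to k$ satisfy $r(G^\dagger)=\overline{r(G)}$. There is a dagger interpretation that gives each $G\in\mathcal G$ the value $r(G)$, and gives the loops any prescribed values in $\F_p$.
\end{lem}

\begin{proof}
Since $k/k_0$ is Galois, there is a $\gamma\in k$ with $\gamma+\bar\gamma=1$. Treating $x$ and $x^\dagger$ as unrelated labels, use Proposition \ref{prop: interpolation} to find an interpretation $M$ with $Z_M(G)=\gamma\, r(G)$ for $G\in\mathcal G$.

The column vectors $u=(1,\dots,1)$ and $v=(1,0,\dots,0)-\gamma u$ in $k^p$ satisfy $u^*u=v^*v=0$ and $u^*v=v^*u=1$. So the maps $U=u\otimes1$ and $V=v\otimes1$ from $k^{I_A}$ to $k^p\otimes k^{I_A}$ satisfy
\begin{equation}\label{eq: hyperbolic}
U^*U=V^*V=0,\qquad U^*V=V^*U=1.
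\end{equation}
Define
\[ \widehat M(x)=U\,M(x)\,V^*+V\,M(x^\dagger)^*\,U^*, \]
where the outer factors act separately at each port. Then $\widehat M(x^\dagger)=\widehat M(x)^*$.

Expand the value of $G\in\mathcal G$ by choosing one of the two summands at each box. By (\ref{eq: hyperbolic}), a term vanishes unless the same choice is made at both ends of every wire. Since $G$ is connected,
\[ Z_{\widehat M}(G)=Z_M(G)+\overline{Z_M(G^\dagger)}=(\gamma+\bar\gamma)\,r(G)=r(G). \]
Padding preserves dagger interpretations, so the loops can be adjusted as before.
\end{proof}

\begin{thm}\label{thm: dagger}
If $k$ is infinite, then \Fp\ is a basis for $\Mat(k)$ as a dagger compact closed category. If $k=\F_{q^2}$, then \Fp\ and the identity $s^\dagger=s^q$ for scalars form a basis.
\end{thm}

\begin{proof}
These identities hold, since the involution of $\F_{q^2}$ is $t\mapsto t^q$. Bring a valid identity into the form (\ref{eq: normal}), allowing zero exponents so that the set of networks $G_i$ is closed under $\dagger$. The networks $O^\dagger$ and $O'^\dagger$ contain the label $\partial^\dagger$, so are not among the factors. By Lemma \ref{lem: dagger interpolation}, conditions (i) and (ii) of Lemma \ref{lem: criterion} follow as before, and each orbit $\{G,G^\dagger\}$ may be considered separately. The value $t$ of $G$ is arbitrary in $k$ if $G\not\cong G^\dagger$, and arbitrary in $k_0$ otherwise.

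If $k$ is infinite, so is $k_0$, and the functions $t^a$ on $k_0$ are distinct. The functions $t^a\bar t^{\,b}$ on $k$ are also distinct. Indeed, for $\omega\in k\setminus k_0$, the pair $(t,\bar t)=(y+\omega z,\,y+\bar\omega z)$ is obtained from $(y,z)\in k_0^2$ by an invertible linear change of coordinates. So the exponents on the two sides agree.

If $k=\F_{q^2}$, the second axiom gives $G^\dagger=G^q$, and hence $G=G^{q^2}$. When $G\not\cong G^\dagger$, we may therefore eliminate $G^\dagger$ and make the exponents of $G$ less than $q^2$. When $G\cong G^\dagger$, we may make them less than $q$. Such exponents are determined by their power functions on $k$ and $k_0$ respectively, so again the two sides agree.
\end{proof}

\subsection{Hypergraph categories}\label{ssec: hyper}

In a hypergraph category, each object carries a special commutative Frobenius algebra, compatibly with the tensor product. In $\Mat(k)$, this is the algebra that copies and compares indices. So an index may now occur any number of times.

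Morphisms of the free hypergraph category are isomorphism classes of the following structures \cite{Kis15,BGKSZ20}. A \emph{hypergraph diagram} has a finite set $V$ of sorted \emph{dots}, a sort-preserving map from the boundary ports to $V$, and a finite multiset of \emph{atoms}. An atom is a label together with a tuple of dots of the appropriate sorts. The value of the diagram at a colouring of the boundary ports is a sum over the compatible colourings of $V$. Each summand is the product of the array entries given by the atoms, with multiplicity.

In index notation, the Fermat identity with a parameter $x$ is
\begin{equation}\tag{H$_p$}
\sum_{y_0,\dots,y_{p-1}}\ \prod_{i\in\Z/p}f(x,y_i,y_{i+1})=\Big(\sum_yf(x,y,y)\Big)^p .
\end{equation}

\begin{thm}\label{thm: hyper}
If $k$ is infinite, then \Hp\ is a basis for $\Mat(k)$ as a hypergraph category. If $k=\F_q$, then \Hp\ and $g(x)^q=g(x)$ form a basis.
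\end{thm}

\begin{proof}
The identities hold, by applying \Fp\ and $t^q=t$ for each $x$.

Suppose that a hypergraph diagram $D$ has an automorphism of order $p$. By this I mean a sort-preserving permutation of the dots, of order $p$, that fixes the boundary dots and preserves the multiset of atoms. Let $x$ be the tuple of fixed dots. Arrange the other dots in tuples $y_0,\dots,y_{p-1}$ that are permuted cyclically. An atom that involves one of the $y_i$ has an orbit of size $p$. So the product of the atoms has the form
\[ h(x)\prod_{i\in\Z/p}g(x,\sigma^i\mathbf y), \]
where $\mathbf y=(y_0,\dots,y_{p-1})$, $\sigma$ is the cyclic shift, and $g$ and $h$ are products of atoms. Apply \Hp\ to $f(x,\mathbf y,\mathbf y')=g(x,\mathbf y)\,\delta(\mathbf y',\sigma\mathbf y)$, and then to $f(x,z,z')=g(x,z,\dots,z)\,\delta(z,z')$. This gives
\[ \sum_{\mathbf y}\prod_{i}g(x,\sigma^i\mathbf y)=\Big(\sum_zg(x,z,\dots,z)\Big)^p=\sum_zg(x,z,\dots,z)^p .\]
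Hence $D$ is provably equal to a diagram with fewer dots. If $k=\F_q$, the second axiom makes all multiplicities less than $q$, without changing the dots. Repeating these reductions, we reach a diagram that has no automorphism of order $p$ and, if $k=\F_q$, has all multiplicities less than $q$.

Let $D$ and $D'$ be two such diagrams, with sets of dots $V$ and $V'$ satisfying $|V|\geq|V'|$. Assume that $D=D'$ holds over $k$. It remains to show that they are isomorphic.

Let $I_A$ be the set of dots of $D$ of sort $A$, and colour each boundary port by its dot in $D$. Any arrays on these index sets may be restricted to any subset of $V$ that contains the boundary dots, and $D$ and $D'$ have equal values on each restriction. By inclusion--exclusion over these subsets, the two sums remain equal when restricted to the colourings that are surjective onto $V$. Such colourings are bijections.

The restricted sums are polynomials in the array entries that define the same function. If $k=\F_q$, they have degree less than $q$ in each variable, since a bijective colouring takes distinct atoms to distinct entries. So, in all cases, they are equal as polynomials. The identity colouring of $D$ gives a monomial that records its multiset of atoms. In the first polynomial, the coefficient of this monomial is the number of automorphisms of $D$, which is non-zero in $k$. In the second, it is the number of isomorphisms $D'\to D$. Therefore $D'\cong D$.
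\end{proof}

\end{document}
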